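# The optimal exponent for radii of convergence of composite power series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi$ be a real or complex analytic mapping from $\mathbb K^m$ to $\mathbb K^n$, of generic rank $n$. Consider the formal power series $G$ at $\varphi(a)$ whose composites with $\varphi$ converge in the ball of radius $r$ about $a$. We show that the infimum of their radii of convergence is $r^{\lambda(a)+o(1)}$ as $r\to0$, where $\lambda(a)$ is the best constant in the inequality $\operatorname{ord}(G\circ\varphi)\le\lambda\operatorname{ord}G$. The lower bound is controlled along the strata of a finite filtration, so that the Jacobian exponent in a theorem of Bierstone is replaced by the optimal one. If $n\le2$, the infimum is comparable to $r^{\lambda(a)}$. For every $n\ge3$ this is false, even for Nash mappings, and the term $o(1)$ admits no prescribed rate.

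## 1. Introduction

Let $\varphi:V\to\mathbb K^n$ be an analytic mapping on a connected open neighbourhood $V$ of $0$ in $\mathbb K^m$, where $\mathbb K=\mathbb R$ or $\mathbb C$. Write $\widehat{\mathcal O}_b$ for the ring of formal power series centred at $b$, and $\hat\varphi_a$ for the Taylor expansion of $\varphi$ at $a$. The radius of convergence $r_G$ of a series $G$ is the radius of the largest complex Euclidean ball about its centre in which it converges. Set
$$R(a,r)=\inf\{r_G:\ G\in\widehat{\mathcal O}_{\varphi(a)},\ r_{G\circ\hat\varphi_a}\ge r\}.$$
We consider two questions.

(1.1) With what exponent does $R(a,r)$ tend to zero with $r$? Can the corresponding lower bound be controlled as $a$ varies?

(1.2) Is $R(a,r)$ comparable to a power of $r$ as $r\to0$?

Convergence of $G\circ\hat\varphi_a$ implies convergence of $G$, for all $G$, if and only if $\varphi$ has generic rank $n$ [G], [EH]. So $R(a,r)$ vanishes for small $r$ unless this rank condition holds, and we assume it throughout. After reordering the variables,
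$$\Delta=\det\frac{\partial(\varphi_1,\dots,\varphi_n)}{\partial(x_1,\dots,x_n)}\not\equiv0 .$$

We answer (1.1) in Theorem 1.5 and Corollary 1.6. The answer to (1.2) is "yes" if $n\le2$ (Theorem 1.7), and "no" in general if $n\ge3$ (Theorem 1.8).

For $m=n$, estimates $R(a,r)\ge cr^\lambda$ are due to Tougeron (see [B, §1]) and to Chaumat and Chollet [CC]. Let $\mu(a)$ and $\nu(a)$ be the orders at $a$ of $\Delta$ and of the corresponding matrix of cofactors. Using estimates of Mouze [M], Bierstone [B, Theorem 1.4 and §3] proved that
$$R(a,r)\ge\delta\,|D^\alpha\Delta(a)|^2\,r^{\mu(a)-\nu(a)+1},\qquad r\le1,\tag{1.3}$$
where $\alpha$ is constant, and $D^\alpha\Delta$ is nonvanishing, on each stratum of a finite filtration. The exponent in (1.3) is sharp for some mappings, such as $x\mapsto x^k$, and I know of no better general exponent in the literature.

For $G\in\widehat{\mathcal O}_b$, where $b=\varphi(a)$, put $v(G)=\operatorname{ord}(G\circ\hat\varphi_a)$. Define
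$$\lambda(a)=\sup\Big\{\frac{v(G)}{\operatorname{ord}G}:\ G\ne0,\ G(b)=0\Big\}.$$
This is the best constant in the linear Chevalley estimate studied in [I] and [ABM]. The chain rule and Cramer's rule give $v(\partial G/\partial y_j)\ge v(G)-(\mu(a)-\nu(a)+1)$. Some derivative of $G$ of order $\operatorname{ord}G$ is a unit, so we obtain the familiar bound
$$1\le\lambda(a)\le\mu(a)-\nu(a)+1 .$$
The two exponents can be far apart.

**Example 1.4.** Let $k\ge2$, $N=k^2+1$ and $\varphi(x)=(x_1,\,x_2^k,\,x_1^Nx_2^{k+1}+x_3^N)$. At $a=(s,0,0)$, $s\neq0$, the exponent in (1.3) is $k^2+1$, whereas $\lambda(a)=2k$. (See Section 2.)

**Theorem 1.5.** *Let $\varphi:V\to\mathbb K^n$ be a Nash (respectively, analytic) mapping of generic rank $n$. Then $0$ has a neighbourhood $W$ with the following property. For every $\varepsilon>0$, there are $\delta>0$, a finite filtration*
$$W=X_0\supset X_1\supset\dots\supset X_{N+1}=\emptyset$$
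*by closed Nash (respectively, analytic) subsets, multiindices $\alpha(j)$, and polynomials $M_j$ in the partial derivatives of $\varphi$, such that, for all $a\in X_j\setminus X_{j+1}$:*

(1) *$D^{\alpha(j)}\Delta(a)\ne0$ and $M_j(a)\neq0$.*

(2) *For $0<r\le1$,*
$$R(a,r)\ge\delta\,|M_j(a)|\,\min\{r,\,|D^{\alpha(j)}\Delta(a)|\}^{\lambda(a)+\varepsilon}.$$

The factor $M_j$ has no counterpart in (1.3). We will see from Example 1.4 that it cannot be omitted once the exponent is lowered. The exponent itself cannot be lowered below $\lambda(a)$, for any mapping or any point:

**Corollary 1.6.** *For every $a\in V$, $\ \displaystyle\lim_{r\to0}\frac{\log R(a,r)}{\log r}=\lambda(a)$.*

It remains to decide whether $\varepsilon$ is needed at a fixed point $a$.

**Theorem 1.7.** *Suppose that $n\le2$ or, more generally, that the initial forms of the series $G\circ\hat\varphi_a$ span a finitely generated algebra. Then $\lambda(a)$ is rational, and there are $c,C>0$ such that $cr^{\lambda(a)}\le R(a,r)\le Cr^{\lambda(a)}$ for all small $r$.*

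**Theorem 1.8.** *For $s>0$, let $\lambda_s$ and $R_s(r)$ denote the invariants at $a=0$ of the Nash mapping*
$$\varphi_s(x_1,x_2,x_3)=(x_1^2x_2^9+x_3^{12})\cdot\Big(1,\ s+x_1,\ \sqrt{1+(s+x_1)^3}+x_2^9\Big).$$
*Put $\lambda_*=(1391-6\sqrt6)/97$. Let $\eta$ be any positive function such that $\log\eta(r)/\log r\to0$ as $r\to0$. Then, for all $s$ in a residual subset of $(0,\infty)$,*
$$\lambda_s=\lambda_*\qquad\text{and}\qquad\liminf_{r\to0}\frac{R_s(r)}{\eta(r)\,r^{\lambda_*}}=0 .$$

Section 2 contains the proofs of Corollary 1.6 and Theorem 1.7, and Section 3 that of Theorem 1.8. Theorem 1.5 is proved in Section 4, independently of Sections 2 and 3. The idea is to replace $G$ by another function on its Riemann domain of existence, for which a Taylor coefficient *of bounded order* already detects $r_G$. That coefficient can be estimated by linear algebra.

## 2. Upper bounds and the critical exponent

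Separating real and imaginary parts of coefficients shows that a real mapping and its complexification have the same $R(a,r)$ and $\lambda(a)$. We therefore work over $\mathbb C$. We write $B(a,r)$ for an open ball, $G_k$ for the homogeneous part of degree $k$ of a series $G$, and $\|G_k\|=\max_{|\xi|=1}|G_k(\xi)|$.

**Lemma 2.1.** *Suppose that $\varphi$ is holomorphic near $\overline B(a,r)$. If $G$ is a polynomial of order $k\ge1$ at $b=\varphi(a)$, then*
$$\|G_k\|\,R(a,r)^k\le\max_{\overline B(a,r)}|G\circ\varphi| .$$
*In particular, $R(a,r)=O(r^{v(G)/k})$ as $r\to0$.*

*Proof.* If $|\zeta|$ exceeds the maximum, then $1/(\zeta-G\circ\varphi)$ is holomorphic in $B(a,r)$. So the germ $1/(\zeta-G)$ extends to $B(b,R(a,r))$, and $G$ omits the value $\zeta$ in that ball. Cauchy's inequality gives the assertion. $\square$

*Proof of Corollary 1.6.* Truncating $G$ at a high order changes neither $v(G)$ nor $\operatorname{ord}G$, so polynomials suffice in the definition of $\lambda(a)$. Combine Lemma 2.1 with Theorem 1.5, applied with $a$ as origin. $\square$

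*Verification of Example 1.4.* We have $\Delta=kNx_2^{k-1}x_3^{N-1}$ and $\nu(a)=k-1$, so that $\mu(a)-\nu(a)+1=N$. The polynomial $g=y_3^k-y_1^{Nk}y_2^{k+1}$ has order $k$ at $b$. The initial form of $g\circ\varphi$ is a multiple of $x_2^{k^2-1}x_3^N$, of degree $2k^2$. Thus $\lambda(a)\ge2k$.

By Weierstrass division, every $G$ can be expanded in the products $(y_1-s)^iy_2^jy_3^eg^l$ with $e<k$. Each product satisfies $v\le2k\operatorname{ord}$, and the initial forms of their composites are multiples of distinct monomials. Hence $v(G)$ is the least value of $v$ on the products that occur, and $\lambda(a)=2k$.

Lemma 2.1 with $G=y_3$ gives $R(a,|s|)=O(|s|^{k^2+1})$ as $s\to0$. The only nonzero derivative of $\Delta$ at $a$ is independent of $s$. So, for $\varepsilon<1$, the factor $M_j$ in Theorem 1.5 can be neither omitted nor replaced by a power of $D^{\alpha(j)}\Delta$. $\square$

*Proof of Theorem 1.7.* Take $a=0$, $b=0$ and $\lambda=\lambda(0)$. Let $\mathfrak m$ be the maximal ideal of $\widehat{\mathcal O}=\widehat{\mathcal O}_b$, and let $\mathfrak a_l=\{G:v(G)\ge l\}$. The algebra of initial forms is $\mathcal A=\bigoplus_l\mathfrak a_l/\mathfrak a_{l+1}\subset\mathbb C[x]$. Since
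$$\mathfrak m^l\subset\mathfrak a_l\subset\mathfrak m^{\lceil l/\lambda\rceil},$$
the sum $\sum_{i<l}\dim\mathcal A_i$ is comparable to $l^n$.

If $n=1$, then $\mathcal A$ is generated by the initial form of $\varphi$. If $n=2$, then some $\mathcal A_i$ has dimension at least $2$. So the valuation $v$ of $\mathbb C(y_1,y_2)$ has residue field transcendental over $\mathbb C$; that is, $v$ is divisorial. A divisorial valuation centred at a smooth point of a complex surface has finitely generated graded algebra [S, §8]. In all cases, therefore, $\mathcal A$ is a finitely generated graded domain of dimension $n$.

Choose a Noether normalization $\mathbb C[q_1,\dots,q_n]\subset\mathcal A$, with the $q_i$ homogeneous of a common degree $k$. As a $\mathbb C[q]$-module, $\mathcal A$ has some rank $N$ and is generated in degrees at most some $l_0$. Choose polynomials $g_i$ such that $g_i\circ\varphi$ has initial form $q_i$, and let $I=(g_1,\dots,g_n)\subset\widehat{\mathcal O}$. Then $\mathfrak a_l\subset I^j+\mathfrak a_{l+1}$ whenever $l\ge kj+l_0$. By Krull's intersection theorem, $\mathfrak a_{kj+l_0}\subset I^j$, so
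$$\dim\widehat{\mathcal O}/I^j\le\sum_{i<kj+l_0}\dim\mathcal A_i\sim Nj^n/n!.$$
Thus $g=(g_1,\dots,g_n)$ is a finite germ at $0$, of degree at most $N$. Let $J_g$ be its Jacobian determinant.

We next lift whole fibres of this germ through $\varphi$. The mapping $q$ factors as $\mathbb C^m\to\operatorname{Spec}\mathcal A\to\mathbb C^n$, where the first arrow is dominant and the second is finite of degree $N$. For general $w_0$, we can therefore choose $\xi^1,\dots,\xi^N\in q^{-1}(w_0)$ with distinct images in $\operatorname{Spec}\mathcal A$, at which $q$ is a submersion and the initial form of $J_g\circ\varphi$ does not vanish.

The mapping $t^{-k}g(\varphi(t\xi))$ is holomorphic and equals $q(\xi)$ at $t=0$. The implicit function theorem provides holomorphic $\xi^i(t,w)$, for small $t$ and for $w$ in a ball $U$ about $w_0$, such that $\xi^i(0,w_0)=\xi^i$ and
$$g(y^i)=t^kw,\qquad\text{where } y^i=\varphi\big(t\,\xi^i(t,w)\big).$$
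Homogeneous elements of $\mathcal A$ separate the $\xi^i$. So, after shrinking, the $y^i$ are distinct for $t\ne0$, and they make up the entire fibre of the germ $g$ over $t^kw$.

For a holomorphic germ $f$, the trace $T_f(w)=\sum_{g(y)=w}f(y)/J_g(y)$ extends holomorphically to $w=0$ [GH, Chapter 5]. Suppose that $F=G\circ\hat\varphi_0$ converges in $B(0,r)$, where $r\le1$. Then $G$ converges. For a polynomial $p$ and small $t$,
$$t^{v(J_g)}\,T_{Gp}(t^kw)=\sum_{i=1}^N\frac{F(t\,\xi^i(t,w))\,p(y^i)}{t^{-v(J_g)}J_g(y^i)} .$$
The right side is holomorphic and bounded on $\{|t|<c_1r\}\times U$, where $c_1$ and $U$ can be chosen independently of $G$ and $r$. Hence $(T_{Gp})_l=O((c_1r)^{-kl})$ on $U$. By Bernstein's inequality, the supremum of a polynomial of degree $l$ on the unit ball is at most $C^l$ times its supremum on $U$. So $T_{Gp}$ converges in $B(0,c_2r^k)$.

Write $g_i(y)-g_i(y')=\sum_jB_{ij}(y,y')(y_j-y_j')$ with polynomials $B_{ij}$, and expand $\det B=\sum_e a_e(y)p_e(y')$. This determinant equals $J_g$ on the diagonal, and vanishes if $g(y)=g(y')$ and $y\ne y'$. It follows that
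$$G=\sum_e a_e\cdot(T_{Gp_e}\circ g).$$
Put $\kappa=\min_i\operatorname{ord}g_i$. Since $|g(y)|\le C|y|^\kappa$ near $0$, we get $R(0,r)\ge cr^{k/\kappa}$. Lemma 2.1 now shows that $\lambda\le k/\kappa$. The ratio $k/\kappa$ is attained by some $g_i$, so $\lambda=k/\kappa$, and Lemma 2.1 also gives the upper bound. $\square$

## 3. Failure at the critical exponent in dimension three

We will show that $\lambda_s=\lambda_*$ outside a countable set, whereas $\lambda_s>\lambda_*$ on a dense set. Theorem 1.8 then follows from Baire's theorem. The arguments on blowings-up of points of a cubic are of a standard kind; see Harbourne [Ha]. The construction was suggested by Lesieutre's real divisor class that is nef only for very general parameters [Le]. Filip and Tosatti [FT] use density of torsion points and Baire's theorem in a similar way, for a linearization problem.

Let $C$ be the projective cubic defined by $\kappa=Y^2-X^3-1$, with the flex at infinity as origin of its group law. Let $p=p_s=(s,\sqrt{1+s^3})$. Then $u=X-s$ and $z=Y-\sqrt{1+X^3}$ are local coordinates at $p$, and $\kappa$ is $z$ times a unit. If we write $y=(t,tX,tY)$, the mapping $\varphi_s$ becomes
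$$u=x_1,\qquad z=x_2^9,\qquad t-u^2z=x_3^{12}.$$
So $v$ extends to $\mathbb C[[t,u,z]]$ as the weighted order with weights $1,9,12$ in the coordinates $u,z,t-u^2z$. In particular, $v(t)=11$.

For $f\in\mathbb C[[u,z]]$, let $w_i(f)$ be the weighted order with weights $1,i$, and set
$$\theta(f)=\min\{w_{10}(f),\ \tfrac32w_6(f)\}.$$

**Lemma 3.1.** (1) *If $\Phi\in\mathbb C[[t,u,z]]$, then $v(\Phi)\le\theta(\Phi|_{t=0})$.*

(2) *There is a linear mapping $L:\mathbb C[[u,z]]\to\mathbb C[[t,u,z]]$ such that $L(f)|_{t=0}=f$, $\ v(L(f))\ge\lfloor\theta(f)\rfloor$, and $L(z^cf)\in(t,z)^c$ for all $c\in\mathbb N$.*

*Proof.* The restriction of $u^iz^j(u^2z-t)^l$ to $t=0$ has $\theta\ge i+9j+12l$. This gives (1). For (2), define $L$ termwise by
$$L(u^iz^j)=u^{i-2l}z^{j-l}(u^2z-t)^l,\qquad l=\min\{\lfloor i/2\rfloor,j\}.$$
The value of $v$ on this term is $i+9j+l=\lfloor\theta(u^iz^j)\rfloor$. $\square$

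Let $S\to\mathbb P^2$ be the blowing-up of ten successive infinitely near points of $C$, beginning with $p$. Let $H$ be the pull-back of a line, and let $E_1,\dots,E_{10}$ be the total transforms of the exceptional divisors. Write
$$(d;m_1,m_2)=dH-m_1(E_1+\dots+E_6)-m_2(E_7+\dots+E_{10}).$$
The strict transform of the cubic, again denoted $C$, has class $(3;1,1)=-K_S$, and $C^2=-1$.

The irreducible exceptional curves are $E_i-E_{i+1}$ ($i\le9$) and $E_{10}$. Their valuations are $w_1,\dots,w_{10}$. For $m_1,m_2\ge0$, concavity of $i\mapsto w_i(f)$ shows that the direct image of $\mathcal O_S(d;m_1,m_2)$ is $\mathcal I(d)$, where the ideal $\mathcal I$ is defined by
$$w_6(f)\ge6m_1,\qquad w_{10}(f)\ge6m_1+4m_2.\tag{3.2}$$

For real $\alpha,\beta>0$, put $A(\alpha,\beta)=(2\alpha+12\beta;\ \alpha+4\beta,\ 3\beta)$. These classes are nonnegative on the exceptional curves, and
$$A(\alpha,\beta)\cdot C=0,\qquad A(\alpha,\beta)\cdot A(\alpha',\beta')=12\beta\beta'-2\alpha\alpha'.$$
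Let $P=A(\sqrt6,1)$, so that $P^2=0$.

**Lemma 3.3.** *Let $A=A(\alpha,\beta)$, where $\alpha\le\sqrt6\,\beta$. If $\Gamma$ is an irreducible curve with $A\cdot\Gamma<0$, then $\Gamma\cdot H>0$, $\ \Gamma^2\ge-2$, and $3(\Gamma\cdot H)\,p=0$ in the group law. In particular, $A$ is nef if $p$ is not a torsion point.*

*Proof.* The curve $\Gamma$ is neither exceptional nor equal to $C$. So $\Gamma\cdot H>0$ and $e=\Gamma\cdot C\ge0$. By adjunction, $\Gamma^2\ge e-2$.

Suppose that $e\ge1$. Then $(\Gamma+eC)^2=\Gamma^2+e^2\ge0$. Also $A^2\ge0$, and both classes are positive on $H$. The Hodge index theorem gives $A\cdot\Gamma=A\cdot(\Gamma+eC)\ge0$, a contradiction. So $e=0$, and the image of $\Gamma$ is a plane curve of degree $\Gamma\cdot H$ meeting the cubic only at $p$. $\square$

The function $\Lambda(x)=11+36(x+1)/(11x+12)$ is strictly increasing for $x>0$, and $\Lambda(\sqrt6)=\lambda_*$.

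**Lemma 3.4.** *Let $\alpha,\beta$ be positive integers such that $A=A(\alpha,\beta)$ is effective and $A+H$ is nef. Then $\lambda_s\ge\Lambda(\alpha/\beta)$.*

*Proof.* Put $c=3\alpha$, $d=11\alpha+12\beta$, $k=36(\alpha+\beta)$ and $c_j=\max\{c-j,0\}$. For $j\ge0$, let
$$D_j=A+jH+(c-c_j)C=\big(d+j-3c_j;\ k/9-c_j,\ k/12-c_j\big).$$
The ideal (3.2) of $D_j$ is $I_j=\{f:\theta(\kappa^{c_j}f)\ge k\}$.

Let $j\ge1$. Then $D_j-K_S=(A+jH)+(c-c_j+1)C$ is big. It is also nef, because $A+jH$ is nef and $(D_j-K_S)\cdot C\ge2j-1$. By the Kawamata–Viehweg theorem [La, Theorem 4.3.1], $H^1(S,D_j)=0$. By the Leray spectral sequence, $H^1$ of the direct image also vanishes. Therefore every element of $\mathbb C[[u,z]]$ is congruent modulo $I_j$ to a polynomial in $X,Y$ of degree at most $d+j-3c_j$.

We construct series $\Phi_j\in(t,z)^c$ with $v(\Phi_j)\ge k$, by induction. Since $D_0=A$ is effective, there is a nonzero polynomial $f_0\in I_0$ of degree at most $d-3c$. Put $\Phi_0=L(\kappa^cf_0)$.

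The coefficient of $t^j$ in $\Phi_{j-1}$ is divisible by $z^{c_j}$. So it can be written $\kappa^{c_j}(f_j+e_j)$, where $e_j\in I_j$ and $f_j$ is a polynomial of degree at most $d+j-3c_j$. Put
$$\Phi_j=\Phi_{j-1}-t^jL(\kappa^{c_j}e_j).$$
By Lemma 3.1(2), each $\Phi_j$ has the required properties.

The $t$-adic limit $\Phi=\sum_jt^j\kappa^{c_j}f_j$ satisfies $v(\Phi)\ge k$. Since $\deg(\kappa^{c_j}f_j)\le d+j$, the series $G=t^d\Phi$ is a formal power series in $y$, of order $d$. Finally, $v(G)/d\ge11+k/d=\Lambda(\alpha/\beta)$. $\square$

**Proposition 3.5.** *If $p_s$ is not a torsion point, then $\lambda_s=\lambda_*$. The set of $s$ such that $\lambda_s>\lambda_*$ is dense in $(0,\infty)$.*

*Proof.* Suppose that $p$ is not torsion. Let $G$ have order $d\ge1$, and put $\theta=\theta(G_d(1,X,Y))$. By Lemma 3.1(1), $v(G)\le11d+\theta$. By (3.2), the $\mathbb Q$-divisor class $(d;\theta/9,\theta/12)$ is effective. Intersecting it with the nef class $P$ gives
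$$(12+2\sqrt6)\,d\ \ge\ (11+2\sqrt6)\,\theta/3 .$$
This says that $11+\theta/d\le\lambda_*$. So $\lambda_s\le\lambda_*$.

If $\alpha,\beta$ are positive integers with $\alpha<\sqrt6\,\beta$, then $A=A(\alpha,\beta)$ is nef. It is effective, since $\chi(A)=1+A^2/2>0$ and $h^2(A)=h^0(K_S-A)=0$. Letting $\alpha/\beta\to\sqrt6$ in Lemma 3.4, we get $\lambda_s=\lambda_*$.

Now take positive integers with $\alpha^2-6\beta^2=1$. Put $A=A(\alpha,\beta)$ and $N=A\cdot H$, and suppose that $p$ has order exactly $3N$. Then $\mathcal O_S(A)|_C$ is trivial. We have $h^2(A-C)=h^0(-A)=0$, so $H^1(S,A)$ maps onto $H^1(C,\mathcal O_C)\ne0$. Since $\chi(A)=0$ and $h^2(A)=0$, it follows that $A$ is effective.

Since $P\cdot A=2\sqrt6(\sqrt6\beta-\alpha)<0$, a divisor in $|A|$ has a component $\Gamma$ with $P\cdot\Gamma<0$. By Lemma 3.3, $\Gamma\cdot H$ is a positive multiple of $N$. So the divisor is the sum of $\Gamma$ and exceptional curves. Moreover, $(A+H)\cdot\Gamma\ge-2+N>0$. Hence $A+H$ is nef, and Lemma 3.4 gives $\lambda_s\ge\Lambda(\alpha/\beta)>\lambda_*$.

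The real points of the cubic form a group isomorphic to $\mathbb R/\mathbb Z$, in which the $p_s$ fill an open arc. Pell's equation provides arbitrarily large $N$, and the points of order exactly $3N$ become equidistributed as $N\to\infty$. This proves density. $\square$

*Proof of Theorem 1.8.* For $i\ge2$, let $U_i$ be the set of $s>0$ for which there are $r<1/i$ and a polynomial $G$, of some order $d\ge1$, such that
$$\max_{|x|\le r}|G\circ\varphi_s|<\|G_d\|\,\big(\eta(r)\,r^{\lambda_*}/i\big)^d .$$
The set $U_i$ is open. It contains every $s$ with $\lambda_s>\lambda_*$: take $G$ with $v(G)>\lambda_*d$, and take $r$ small. So $U_i$ is dense.

If $s\in\bigcap_iU_i$, the lower limit in the theorem is zero, by Lemma 2.1. Removing the countably many torsion parameters leaves a residual set on which $\lambda_s=\lambda_*$. $\square$

**Remarks 3.6.** (1) Theorem 1.8 extends to every $n>3$, using the product of $\varphi_s$ with the identity of $\mathbb K^{n-3}$. Indeed, $R$ can only decrease. The constant $\lambda$ is unchanged, because $v\big(\sum_\gamma G^{(\gamma)}(y)\,y'^\gamma\big)=\min_\gamma\big(v(G^{(\gamma)})+|\gamma|\big)$.

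(2) Irrationality of $\lambda$ by itself also follows from recent work on Nagata's conjecture. For $\varphi=x_3\cdot(1,x_1,\xi(x_1)+x_2^q)$, with $\xi$ very general and $q\ge10$, a theorem of Tevelev quoted in [R, §1] amounts to $\lambda(0)=1+\sqrt q$. What Theorem 1.8 requires is the density of the jumps.

## 4. Lower bounds for radii of convergence

We now prove Theorem 1.5. Let $G$ be a convergent series at $b\in\mathbb C^n$, with $r_G<\infty$. Let $\pi:\Omega\to\mathbb C^n$ be its domain of existence; that is, the connected component of $G$ in the sheaf of germs of holomorphic functions. For $p\in\Omega$, let $d(p)$ be the radius of convergence of the germ $p$. This is also the radius of the largest univalent ball about $p$ in $\Omega$. If $h$ is holomorphic on $\Omega$, we write $\hat h=\sum h_k\in\widehat{\mathcal O}_b$ for its Taylor series at the point $G$ of $\Omega$.

We use two classical facts. First, $\Omega$ is Stein and $-\log d$ is plurisubharmonic [Hö, §5.4], [JP, Chapter 2]. Secondly, let $\psi$ be plurisubharmonic on $\Omega$, and let $f$ be a $\bar\partial$-closed $(0,1)$-form. If the right side below is finite, then $\bar\partial u=f$ has a solution with
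$$\int_\Omega|u|^2e^{-\psi}(1+|\pi|^2)^{-2}\le\int_\Omega|f|^2e^{-\psi}.\tag{4.1}$$
This is Hörmander's estimate [Hö, Theorem 4.4.2], in the form valid on Stein Riemann domains [D1, Théorème 5.1].

The next proof begins with the usual construction of functions of polynomial growth (cf. [JP]). Its use to reduce an asymptotic problem to one of bounded order is in the spirit of Demailly's approximation theorem [D2]. Put $K=2n+4$.

**Proposition 4.2.** *For every integer $J\ge1$, there are $J'\ge J$ and $c>0$, depending only on $n$ and $J$, with the following property. If $\rho=r_G\le1$, then there are a holomorphic function $h$ on $\Omega$ and an integer $k\in[J,J']$ such that:*

(1) *$|h(p)|\le\min\{1,d(p)\}^{-K}$ whenever $|\pi(p)-b|\le1$;*

(2) *$\|h_k\|\ge c\rho^{K-k}$.*

*Proof.* Translate and rescale so that $b=0$ and $r_G=1$. Put $\sigma=\min\{d,(1+|\pi|)^{-1}\}$. In this proof, the constants $C,C_1$ depend only on $n$.

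There is a point $\xi$ of the unit sphere across which $G$ does not extend. Let $0<\eta<1$, and let $q\in\Omega$ be the germ of $G$ at $(1-\eta)\xi$. Then $d(q)=\eta$. Choose a smooth function $0\le\chi\le1$ supported in the ball of radius $\eta/2$ about $q$, equal to $1$ on the ball of radius $\eta/4$, and with $|\bar\partial\chi|\le C/\eta$. Apply (4.1) with
$$f=\bar\partial\chi,\qquad\psi=-4\log d+2n\log|\pi-\pi(q)| .$$
The right side of (4.1) is at most $C\eta^2$. The solution $u$ is holomorphic near $q$, where $e^{-\psi}$ is not integrable, so $u(q)=0$. Thus $h=(\chi-u)/\eta$ is holomorphic on $\Omega$, and
$$h(q)=1/\eta,\qquad\int_\Omega|h|^2\sigma^{2n+8}\le C .$$
We have $\sigma\ge\sigma(p)/2$ on the ball of radius $\sigma(p)/2$ about any point $p$. The mean value inequality therefore gives
$$|h|\le C\sigma^{-K}.\tag{4.3}$$

On the unit ball about the point $G$ of $\Omega$, we have $\sigma\ge1-|\pi|$. Cauchy's inequality at radius $k/(k+1)$ gives $\|h_k\|\le C_1(k+1)^K$, where $C_1$ does not depend on $\eta$. Now choose $\eta$, and then $J'\geq J$, so that
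$$\frac1\eta=2+C_1\sum_{k<J}(k+1)^K,\qquad C_1\sum_{k>J'}(k+1)^K(1-\eta)^k\le1 .$$
These choices depend only on $n$ and $J$. Since
$$1/\eta=h(q)\le\sum_k\|h_k\|(1-\eta)^k,$$
there is $k\in[J,J']$ with $\|h_k\|\ge1/J'$.

In the original coordinates, $\|h_k\|\ge\rho^{-k}/J'$. Also, where $|\pi-b|\le1$,
$$\sigma=\min\{d/\rho,\ (1+|\pi-b|/\rho)^{-1}\}\ge(\rho/2)\min\{1,d\}.$$
By (4.3), it suffices to multiply $h$ by $(\rho/2)^K/C$. $\square$

We return to $\varphi$, and put $\mu_0=\mu(0)$. Choose $\tau>0$ so that $\varphi$ is holomorphic near $\overline B(0,2\tau)$, the image of this ball has diameter at most $1$, and $\mu\le\mu_0$ on it. Let $W=B(0,\tau)\cap\mathbb K^m$ and $K'=(2\mu_0+2)K$. From now on, constants may depend on $\varphi$ and $\varepsilon$, but not on $a$, $r$, $G$ or $h$.

**Lemma 4.4.** *There are constants $c_0\in(0,1)$ and $C_l$, $l\in\mathbb N$, with the following property. Let $a\in W$ and $0<r\le1$. Suppose that $|\alpha|=\mu(a)$ and $\omega=|D^\alpha\Delta(a)|\ne0$, and put $s=c_0\min\{r,\omega\}$. Suppose that $G$ is centred at $b=\varphi(a)$, that $F=G\circ\hat\varphi_a$ converges in $B(a,r)$, and that $h$ satisfies Proposition 4.2(1). Then*
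$$\|(\hat h\circ\hat\varphi_a)_l\|\le C_l\,s^{-l-K'}\qquad\text{for all }l .$$

*Proof.* Take $c_0\le\frac12\min\{1,\tau\}$, so that $F$ and $\varphi$ are holomorphic in $B(a,2s)$. The form $dF\wedge d\varphi_1\wedge\dots\wedge d\varphi_n$ vanishes near $a$, and hence throughout this ball.

Near a point $x$ of the ball with $\Delta(x)\ne0$, the functions $\varphi_1,\dots,\varphi_n,x_{n+1},\dots,x_m$ are coordinates. So there is a unique germ $g_x$ at $\varphi(x)$ such that $F=g_x\circ\varphi$ near $x$. As a point of the sheaf, $g_x$ depends continuously on $x$. For $x$ close to $a$, it is the germ of $G$ at $\varphi(x)$.

Let $P$ be the initial form of $\Delta$ at $a$. Its degree $\mu=\mu(a)$ is at most $\mu_0$. By equivalence of norms on polynomials of bounded degree, there is a ball $\Xi\subset B(0,1)$ of radius $c_1$ on which $|P|\ge c_1\omega$. If $c_0$ is small enough, then
$$|\Delta(a+t\xi)|\ge|t|^\mu(c_1\omega-C|t|)\ge s|t|^\mu,\qquad\xi\in\Xi,\ |t|\le s.\tag{4.5}$$
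Fix $\xi\in\Xi$. Put $\gamma(t)=g_{a+t\xi}$ for $0<|t|\le s$, and $\gamma(0)=G$. Then $\gamma$ is a continuous lifting of $t\mapsto\varphi(a+t\xi)$ to the sheaf. It therefore takes values in $\Omega$ and is holomorphic.

Let $|t|=s$ and $x=a+t\xi$. Consider $\varphi$ as a function of the first $n$ variables, the others being fixed. By (4.5), the inverse of its differential at $x$ has norm at most $Cs^{-\mu_0-1}$. Its second derivatives are uniformly bounded. The contraction mapping proof of the inverse function theorem gives a holomorphic local inverse on $B(\varphi(x),c_2s^{2\mu_0+2})$, with values in $B(x,s^{\mu_0+1})\subset B(a,2s)$. Composing this inverse with $F$, we see that
$$d(\gamma(t))\ge c_2s^{2\mu_0+2},\qquad|t|=s .$$

Consequently, $|h\circ\gamma|\le Cs^{-K'}$ on the circle $|t|=s$. The $l$th Taylor coefficient of $h\circ\gamma$ is $(\hat h\circ\hat\varphi_a)_l(\xi)$, so its modulus is at most $Cs^{-l-K'}$. This holds for all $\xi$ in the ball $\Xi$ of radius $c_1$. Equivalence of norms on polynomials of degree $l$ completes the proof. $\square$

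*Proof of Theorem 1.5.* Choose an integer $J>K$ such that
$$\varepsilon(J-K)\ge(\mu_0+1)K+K',\tag{4.6}$$
and let $J'$ be given by Proposition 4.2.

We use matrices of jets, as in the work on Chevalley estimates in [ABM]. Let $A_l(a)$ be the matrix, in the monomial bases, of the linear mapping that takes a polynomial $Q$ of degree at most $l$ in $y-\varphi(a)$ to the $l$-jet of $Q\circ\varphi$ at $a$. Let $A(a)$ be the block diagonal matrix with blocks $A_l(a)$, $0\le l\le(\mu_0+1)J'$. Its entries are polynomials in the derivatives of $\varphi$, and they are bounded on $W$.

List the multiindices $\alpha$ with $|\alpha|\le\mu_0$ by nondecreasing length, and list the minors $M$ of $A$ by nonincreasing size. Enumerate the pairs lexicographically as $(\alpha(j),M_j)$, $j=0,\dots,N$. Set $X_0=W$ and
$$X_{j+1}=X_j\cap\{M_j\cdot D^{\alpha(j)}\Delta=0\}.$$
Then $X_{N+1}=\emptyset$, because $\mu\le\mu_0$ and $A_0=1$. Assertion (1) is clear.

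Let $a\in X_j\setminus X_{j+1}$. By the choice of order, $|\alpha(j)|=\mu(a)$, and the size of $M_j$ is the rank of $A(a)$. By Cramer's rule, every vector $z$ in the image of $A(a)$ has a preimage of norm at most $C|z|/|M_j(a)|$. The same is then true of each block $A_l(a)$.

Suppose that $G\circ\hat\varphi_a$ converges in $B(a,r)$, where $r\le1$. By [G] or [EH], $\rho=r_G>0$. Write $\lambda=\lambda(a)\le\mu_0+1$ and $s=c_0\min\{r,|D^{\alpha(j)}\Delta(a)|\}$. Assume first that $\rho\le1$. Take $h$ and $k$ from Proposition 4.2, and let $l=\lfloor\lambda k\rfloor\le(\mu_0+1)J'$.

The $l$-jet of $\hat h\circ\hat\varphi_a$ lies in the image of $A_l(a)$. By Lemma 4.4, it has a preimage $Q$ whose coefficients are at most $Cs^{-l-K'}/|M_j(a)|$ in modulus. Now
$$v(\hat h-Q)\ge l+1>\lambda k .$$
By the definition of $\lambda$, it follows that $\operatorname{ord}(\hat h-Q)>k$. Hence $h_k=Q_k$, and
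$$c\rho^{K-k}\le\|h_k\|\le C\,s^{-\lambda k-K'}/|M_j(a)| .$$

By (4.6), $\lambda k+K'\le(\lambda+\varepsilon)(k-K)$. Since $s\le1$, we obtain
$$\rho^{k-K}\ge c'|M_j(a)|\,s^{(\lambda+\varepsilon)(k-K)},$$
where we can take $c'>0$ so small that $c'|M_j|\le1$ on $W$ for every $j$. As $k-K\ge1$,
$$\rho\ge c'|M_j(a)|\,s^{\lambda+\varepsilon}.$$
This inequality holds trivially if $\rho>1$. Assertion (2) follows, with $\delta=c'c_0^{\mu_0+1+\varepsilon}$. $\square$
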